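\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title[A short proof of the enhanced profile estimates]{A short proof of the enhanced profile estimates for ovals and translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp gradient estimate and the sharp Hessian estimate of Choi-Haslhofer-Hershkovits for the profile function $v$ of ancient ovals in $\mathbb{R}^3$ and of noncollapsed translators in $\mathbb{R}^4$. A single maximum principle argument for the ratio of the principal curvatures yields the two-sided estimate $(v^2)_{yy}=-(2+o(1))|\tau|^{-1}+O(\min\{v_y^2,|v_y|^3\})$. This contains the Hessian estimate, and the gradient estimate follows by integration. Neither quadratic concavity nor the asymptotics in the intermediate region enter the argument.
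\end{abstract}

\maketitle

\section{Introduction}

A compact ancient noncollapsed mean curvature flow other than the shrinking sphere is called an ancient oval. Such flows were constructed by White \cite{White}. Angenent-Daskalopoulos-Sesum \cite{ADS1,ADS2} showed that in $\mathbb{R}^3$ there is only one, modulo rigid motions, time shifts and parabolic dilations. In particular, in suitable coordinates it has the form $M_t=\{(x,x_2,x_3): |(x_2,x_3)|=V(x,t)\}$, where $V(\cdot,t)$ is even and concave. Its behaviour at very negative times is described by the renormalized profile function
\begin{equation}\label{def_v}
v(y,\tau)=e^{\tau/2}V(e^{-\tau/2}y,-e^{-\tau}),
\end{equation}
and, near the tip, by the function
\begin{equation}\label{def_Z}
Z(\rho,\tau)=|\tau|^{1/2}\left(Y(|\tau|^{-1/2}\rho,\tau)-Y(0,\tau)\right),
\end{equation}
where $Y(\cdot,\tau)$ inverts $v(\cdot,\tau)$ on $\{y\geq 0\}$. We write $Z^B$ for the corresponding profile of the 2d-bowl moving with speed $1/\sqrt{2}$. We will use the following two results.\footnote{In \cite{ADS1} and \cite{CHH_translators} the expansion in the parabolic region is formulated in $C^0$. As in \cite{CHH_profile}, we quote it with derivatives. The routine upgrade is recalled in Remark \ref{rem_C2}. Numbered references are to the arXiv versions.}

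\begin{theorem}[{unique asymptotics \cite{ADS1}}]\label{thm_asy}
For any $K,L<\infty$, as $\tau\to-\infty$ we have:
\begin{enumerate}
\item Parabolic region: $|\tau|(v(y,\tau)-\sqrt{2})\to (2-y^2)/\sqrt{8}$ in $C^2([-K,K])$.
\item Tip region: $Z(\cdot,\tau)\to Z^B$ in $C^2([0,L])$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{cylindrical estimate \cite[Proposition 4.8]{ADS2}}]\label{thm_cyl}
For every $\delta>0$ there is an $L<\infty$, such that for $\tau\ll0$ we have
\begin{equation}
\frac{v|v_{yy}|}{1+v_y^2}\leq\delta\qquad\textrm{whenever}\quad v\geq L|\tau|^{-1/2}.
\end{equation}
\end{theorem}

Between the parabolic region and the tip region, Angenent-Daskalopoulos-Sesum proved that $\bar v(z,\tau):=v(|\tau|^{1/2}z,\tau)$ converges to $\sqrt{2-z^2}$ in $C^0$, and that $v^2$ is concave. Variants of these two facts underlie many later classification results, for instance \cite{BDS,CHH_translators,CDDHS}. Choi-Haslhofer-Hershkovits \cite{CHH_profile} refined both of them, with a view towards the classification of ancient noncollapsed flows in $\mathbb{R}^4$, which has since been completed in \cite{CH}. In terms of the function
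\begin{equation}
g:=-\frac{1}{z}(\bar v^2)_z,
\end{equation}
their main results for ancient ovals in $\mathbb{R}^3$ read as follows.

\begin{theorem}[{gradient estimate \cite[Theorem 1.3]{CHH_profile}}]\label{thm_grad}
The function $g$ satisfies
\begin{equation}
\lim_{L\to\infty}\limsup_{\tau\to-\infty}\sup_{\bar v(z,\tau)\geq L|\tau|^{-1/2}}|g(z,\tau)-2|=0.
\end{equation}
\end{theorem}

\begin{theorem}[{Hessian estimate \cite[Theorem 1.4]{CHH_profile}}]\label{thm_hess}
For some numerical constant $C<\infty$ and all $\tau\ll0$ we have
\begin{equation}\label{eq_hess}
vv_{yy}+C\left(v_y^2+\frac{1}{|\tau|}\right)\geq 0.
\end{equation}
\end{theorem}

Our aim is to give a short proof of these two theorems and of their counterparts for translators. We deduce them from the following more precise statement.

\begin{theorem}[two-sided Hessian estimate]\label{thm_main}
There is a numerical constant $C<\infty$, such that given any $\eps>0$, for $\tau\ll0$ at all points with $v>0$ we have
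\begin{equation}\label{eq_main}
\left|vv_{yy}+v_y^2+\frac{1}{|\tau|}\right|\leq\frac{\eps}{|\tau|}+C\min\big\{v_y^2,|v_y|^3\big\}.
\end{equation}
\end{theorem}

Taking $\eps=1$ gives Theorem \ref{thm_hess} (Hessian estimate). Since $vv_{yy}+v_y^2=\tfrac12(v^2)_{yy}$, one integration will give Theorem \ref{thm_grad} (gradient estimate).

\bigskip

We turn to translators. Let $M\subset\mathbb{R}^4$ be a noncollapsed translator with velocity $e_4$, other than the 3d-bowl and $\mathbb{R}\times$2d-bowl. By \cite{CHH_translators} it belongs to the class constructed by Hoffman-Ilmanen-Martin-White \cite{HIMW}, and in suitable coordinates we can write
\begin{equation}
M=\big\{(x,x_2,x_3,-t)\,:\,|(x_2,x_3)|=V(x,t)\big\}.
\end{equation}
Define $v$, $Z$, $\bar v$ and $g$ by the same formulas as before. Uniform estimates are expressed using the notion of being $\kappa$-quadratic at time $\tau_0$ from \cite[Definition 1.4]{CHH_translators}. This asks that a truncation of $v(\cdot,\tau_0)$ is centered and satisfies the expansion in the parabolic region up to a Gaussian $L^2$-error $\kappa/|\tau_0|$, together with a bound for the graphical radius. We only need two consequences. The first is that $V(\cdot,t)$ is even.\footnote{The translators from \cite{HIMW} are reflection symmetric, so the truncated profile function at time $\tau_0$ is a nonincreasing function of $|y-y_0|$ for some $y_0$. The centering condition makes it orthogonal to $y$ in $L^2(e^{-y^2/4}dy)$, which forces $y_0=0$. The symmetry is also used in \cite{CHH_profile}, and indeed $g$ can only be bounded if $v_y(0,\tau)=0$.} The second is:

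\begin{theorem}[{uniform asymptotics \cite[Theorem 1.5]{CHH_translators}}]\label{thm_asy_trans}
Given $\eps>0$ and $K,L<\infty$, there are $\kappa>0$ and $\tau_\ast>-\infty$, such that every $M$ that is $\kappa$-quadratic at a time $\tau_0\leq\tau_\ast$ satisfies for all $\tau\leq\tau_0$:
\begin{enumerate}
\item Parabolic region: $\big\||\tau|(v(y,\tau)-\sqrt2)-(2-y^2)/\sqrt8\big\|_{C^2([-K,K])}\leq\eps$.
\item Tip region: $\|Z(\cdot,\tau)-Z^B\|_{C^2([0,L])}\leq\eps$.
\end{enumerate}
\end{theorem}

In this setting we prove the following, which includes \cite[Theorems 1.8 and 1.9]{CHH_profile}.

\begin{theorem}[estimates for translators]\label{thm_trans}
There is a numerical constant $C<\infty$, and for every $\eps>0$ there are $\kappa>0$, $L<\infty$ and $\tau_\ast>-\infty$, such that every $M$ that is $\kappa$-quadratic at a time $\tau_0\leq\tau_\ast$ satisfies for all $\tau\leq\tau_0$:
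\begin{enumerate}[(i)]
\item the Hessian estimates \eqref{eq_hess} and \eqref{eq_main},
\item the gradient estimate $|g-2|\leq\eps$ in the region $\{\bar v\geq L|\tau|^{-1/2}\}$.
\end{enumerate}
\end{theorem}

The closest earlier result to \eqref{eq_main} that we know of is the enhanced quadratic concavity estimate for translators from \cite[Corollary 3.3]{CHH_gradient}. It says that $(v^2)_{yy}\leq-(2-\eps)/|\tau|$ for $|y|\leq\delta(\eps)|\tau|^{1/3}$, and is derived from \cite{CHH_profile} by a further maximum principle argument for third derivatives. Since $v_y=O(|\tau|^{-1/2})$ for $|y|\leq|\tau|^{1/2}$, our estimate gives this bound, as well as the matching lower bound, on a larger interval.

\bigskip

To explain the argument, let us first recall the proof from \cite{CHH_profile}, which to our knowledge is the only one in the literature. It uses quadratic concavity and three successive maximum principle arguments. With $q=\bar v^2$, these concern $(1\pm z)g$ for small $z$, then $(2-|z|)(qq_z^2-q^2q_{zz})$ in the intermediate region, and finally $(V^p)_{xx}$ for large $p$ near the tip. Each step depends on the previous one.

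We instead estimate the Hessian first, and treat everything between the parabolic region and the tip region at once. We work with the slope $W=|v_y|$ and the ratio of principal curvatures $R=-vv_{yy}/(1+v_y^2)$. For a suitable parabolic operator $\cL$ they satisfy
\begin{equation}
\cL W=(1-2R)W,\qquad\qquad \cL R=\frac{2(1-R^2)}{1+W^2}W^2.
\end{equation}
The main observation is that $R$ and $W^2$ thus solve the same equation to leading order. The errors in the equation for $R-W^2-|\tau|^{-1}$ are quadratic, and they are absorbed by a barrier built from $|\tau|^{-1}W$ and $W^3$.

The quantity $R$ and its evolution equation are taken from \cite[Section 3]{ADS1}, where they serve to show that $R\leq1$. The general plan of checking an inequality on the model regions and propagating it by the maximum principle is that of \cite{ADS2,CHH_profile}. We also use the standard device of dividing by a positive supersolution, see e.g.\ \cite{BC}.

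\bigskip

\section{Hessian estimate}\label{sec_hess}

We begin with ancient ovals in $\mathbb{R}^3$. By symmetry it suffices to consider $y\geq0$. We set
\begin{equation}
W:=-V_x=-v_y,\qquad R:=-\frac{VV_{xx}}{1+V_x^2}=-\frac{vv_{yy}}{1+v_y^2},\qquad s:=\frac{1}{|\tau|},\qquad \rho:=|\tau|^{1/2}v.
\end{equation}
By concavity, $R$ and $W$ are nonnegative and $W$ is nondecreasing in $y$. The quantity to be estimated is
\begin{equation}
D:=R-W^2-s.
\end{equation}
Throughout, $C$ and the constants implicit in $O(\cdot)$ are numerical, whereas the threshold in ``$\tau\ll0$'' may depend on the solution and on all parameters chosen beforehand.

\begin{proposition}[parabolic and tip region]\label{prop_good}
There is a numerical constant $A\geq1$, such that given $\eps>0$, $K\geq2$ and a sufficiently large $L$, for $\tau\ll0$ we have:
\begin{enumerate}[(i)]
\item If $y\leq K$, then $|D|\leq\eps s$. If $y\geq K$, then $W\geq Ks/2$ and $v\leq\sqrt2$.
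\item If $0<\rho\leq L$, then $|D|\leq AW^3$ and $R\leq A$. If $\rho\geq L$, then $W\leq2/L$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y\leq K$, Theorem \ref{thm_asy} (unique asymptotics) gives $W=sy/\sqrt2+o(s)$ and $R=s+o(s)$, and it also gives $v(K,\tau)<\sqrt2$. Since $W$ and $v$ are monotone, this proves (i).

Near the tip we have
\begin{equation}\label{eq_WR_tip}
W=-\frac{1}{Z_\rho},\qquad\qquad R=\frac{\rho Z_{\rho\rho}}{Z_\rho(1+Z_\rho^2)}.
\end{equation}
Let $W_B$ and $R_B$ be the same expressions for $Z^B$. The function $\varphi(r):=-Z^B_\rho(\sqrt2r)$ is the slope of the unit speed bowl. It is positive for $r>0$ and solves $\varphi'=(1+\varphi^2)(1-\varphi/r)$, with $\varphi/r\to1/2$ as $r\to0$. Moreover, by \cite[Lemma 2.1]{CSS} we have $\varphi=r-r^{-1}+O(r^{-2})$ as $r\to\infty$. Hence, with $\rho=\sqrt2r$,
\begin{equation}\label{eq_bowl}
W_B=\frac1\varphi=\frac1r+O(r^{-3}),\qquad R_B=\frac r\varphi-1=\frac1{r^2}+O(r^{-3})\qquad\textrm{as }r\to\infty,
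\end{equation}
while $W_B\to\infty$ and $R_B\to1$ as $r\to0$. We can thus fix $A$ such that $R_B$ and $|R_B-W_B^2|/W_B^3$ are bounded by $A-1$ on $(0,\infty)$.

Since $Z_\rho(0,\tau)=0$, the $C^2$-convergence in the tip region implies that $Z_\rho/\rho$ converges uniformly on $(0,L]$ to $Z^B_\rho/\rho$, which is bounded away from zero. So by \eqref{eq_WR_tip} the functions $R$, $W^{-1}$ and $D/W^3=(R-s)W^{-3}-W^{-1}$ converge uniformly on $(0,L]$ to $R_B$, $W_B^{-1}$ and $(R_B-W_B^2)/W_B^3$, respectively. This proves the first part of (ii). For $L$ large, \eqref{eq_bowl} gives $W_B<2/L$ at $\rho=L$, so the second part follows by monotonicity.
\end{proof}

It remains to control $D$ in the region
\begin{equation}
\Omega:=\{y\geq K,\ \rho\geq L\}.
\end{equation}
We compute in the unrescaled variables $(x,t)$, using the linear parabolic operator
\begin{equation}
\cL:=V^2(\partial_t-a\partial_x^2)-2a(1-R)VW\partial_x,\qquad\textrm{where}\quad a:=\frac{1}{1+W^2}.
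\end{equation}

\begin{proposition}[{evolution of $W$ and $R$, cf.\ \cite[Section 3]{ADS1}}]\label{prop_evol}
We have
\begin{equation}
\cL W=(1-2R)W\qquad\textrm{and}\qquad \cL R=2a(1-R^2)W^2.
\end{equation}
\end{proposition}

\begin{proof}
The flow equation $V_t=aV_{xx}-1/V$ and its $x$-derivative can be written as
\begin{equation}\label{eq_Wt}
VV_t=-(1+R),\qquad\qquad V^2W_t=VR_x+(1+R)W.
\end{equation}
Differentiating $R=aVW_x$ and using $Va_x=-2aRW$ we get $VR_x=aV^2W_{xx}-(1+2R)RW$. Hence $V^2(W_t-aW_{xx})=(1-2R^2)W$. Subtracting $2a(1-R)VWW_x=2(1-R)RW$ yields the first equation.

Next, \eqref{eq_Wt} gives $(V^2W_t)_x=VR_{xx}+(1+R)W_x$. Since $R=V(\arctan W)_x$, it follows that
\begin{align}
R_t&=\frac{RV_t}{V}+V(aW_t)_x\label{eq_Rt}\\
&=-\frac{R(1+R)}{V^2}+\frac aV(V^2W_t)_x+2a(1-R)WW_t=aR_{xx}+2a(1-R)WW_t.\nonumber
\end{align}
Inserting the formula for $W_t$ from \eqref{eq_Wt} yields the second equation.
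\end{proof}

For $\eps\in(0,1]$ we now introduce the functions
\begin{equation}
F^\pm:=\pm D-\eps s-sW-AW^3\qquad\textrm{and}\qquad G:=s^{-2}W.
\end{equation}

\begin{lemma}[differential inequalities]\label{lem_ineq}
There are numerical constants $K$ and $L$, such that for $\tau\ll0$ in the region $\Omega$ we have $|F^\pm|\leq1$, $G\geq|\tau|$, and
\begin{equation}
\cL F^\pm\leq\tfrac14|F^\pm|,\qquad\qquad \cL G\geq\tfrac12G.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$ be a small numerical constant. By Theorem \ref{thm_cyl} (cylindrical estimate) and Proposition \ref{prop_good} (parabolic and tip region) we can choose $K$ and $L$ such that in $\Omega$ for $\tau\ll0$ we have
\begin{equation}\label{eq_small}
R\leq\delta,\qquad W\leq\delta,\qquad s\leq\delta W.
\end{equation}
In particular, $|F^\pm|\leq C\delta$ and $G\geq|\tau|$. With translators in mind, we use Proposition \ref{prop_evol} (evolution of $W$ and $R$) only in the weaker form
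\begin{equation}\label{eq_weak}
\cL W=(1-2R)W+O(s^2),\qquad\qquad \cL R=2a(1-R^2)W^2+O(s^2).
\end{equation}
Note also that $\cL s=v^2s^2$, where $v^2\leq2$, and that by the chain rule
\begin{equation}
\cL(W^k)=kW^{k-1}\cL W-k(k-1)(1+W^2)W^{k-2}R^2.
\end{equation}
Write $\approx$ for equality up to $O(R^2+W^4+s^2)$. Since $RW^2\approx0$ and $Rs\approx0$, we obtain
\begin{equation}
\cL R\approx2W^2,\quad\ \cL(W^2)\approx2W^2,\quad\ \cL s\approx0,\quad\ \cL(sW)\approx sW,\quad\ \cL(W^3)\approx3W^3.
\end{equation}
Thus $\cL D\approx0$ and $\cL F^\pm\approx-sW-3AW^3$. Moreover, $R\leq|F^\pm|+3s+(1+A)W^2$ by the definition of $F^\pm$. Therefore
\begin{equation}
\cL F^\pm\leq C|F^\pm|^2-s(W-Cs)-W^3(3A-CW).
\end{equation}
If $\delta$ is small enough, then $C|F^\pm|\leq1/4$, and both brackets are positive by \eqref{eq_small}. This proves the inequality for $F^\pm$. Finally,
\begin{equation}
\cL G=\left(1-2R-2v^2s+O(s^2/W)\right)G\geq(1-C\delta)G\geq\tfrac12G.\qedhere
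\end{equation}
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm_main} (two-sided Hessian estimate)}]
Let $\eps\in(0,1]$, and take $K$ and $L$ from Lemma \ref{lem_ineq} (differential inequalities). Fix $\tau_0$ such that the lemma and Proposition \ref{prop_good} (parabolic and tip region) apply for all $\tau\leq\tau_0$. Let $F$ be either $F^+$ or $F^-$. We claim that $F\leq0$ for all $\tau\leq\tau_0$.

By the proposition this holds if $y\leq K$ or $\rho\leq L$. Suppose that
\begin{equation}
m:=\sup_{\Omega\cap\{\tau\leq\tau_0\}}\frac FG>0.
\end{equation}
Since $F/G\leq|\tau|^{-1}$ in $\Omega$, the supremum is attained, necessarily at a point with $y>K$ and $\rho>L$. The function $F-mG$ vanishes at this point and is nonpositive in $\Omega\cap\{\tau\leq\tau_0\}$. So at this point
\begin{equation}
0\leq\cL(F-mG)\leq\tfrac14F-\tfrac12mG=-\tfrac14F<0,
\end{equation}
which is absurd. This proves the claim. In other words, for $\tau\leq\tau_0$ we have
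\begin{equation}\label{eq_D}
|R-W^2-s|\leq\eps s+sW+AW^3.
\end{equation}

It remains to express this in terms of
\begin{equation}
E:=vv_{yy}+v_y^2+s=-(R-W^2-s)-RW^2.
\end{equation}
If $W\geq1$, then $\rho\leq L$, hence $R\leq A$ and $|E|\leq CW^2$. If $W\leq1$, then \eqref{eq_D} gives $R\leq3s+CW^2$, hence $|E|\leq\eps s+4sW+CW^3$. Distinguishing the cases $4W\leq\eps$ and $4W\geq\eps$ we see that $4sW\leq\eps s+W^3$ as soon as $s\leq\eps^2/64$. This proves \eqref{eq_main} with $2\eps$ in place of $\eps$, and thus the theorem.
\end{proof}

In particular, Theorem \ref{thm_hess} (Hessian estimate) is proved.

\bigskip

We now pass to noncollapsed translators in $\mathbb{R}^4$. Here we say that a statement holds \emph{for $\tau\ll0$} if there are $\kappa>0$ and $\tau_\ast>-\infty$, depending only on the parameters chosen beforehand, such that it holds for all $\tau\leq\tau_0$ whenever $M$ is $\kappa$-quadratic at a time $\tau_0\leq\tau_\ast$. With this convention, Proposition \ref{prop_good} (parabolic and tip region) holds with the same proof, thanks to Theorem \ref{thm_asy_trans} (uniform asymptotics).

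The counterpart of Theorem \ref{thm_cyl} (cylindrical estimate) is \cite[Lemma 5.6]{CHH_translators}. We include the usual blowup argument, in order to cover all the derivatives that we need.

\begin{lemma}[cylindrical estimate for translators]\label{lem_cyl_trans}
For every $\delta>0$ there is an $L<\infty$, such that for $\tau\ll0$ in the region $\{\rho\geq L\}$ we have
\begin{equation}
R\leq\delta\qquad\textrm{and}\qquad|\partial_x^i\partial_t^jV|\leq CV^{1-i-2j}\quad\textrm{for } i+j\leq4.
\end{equation}
\end{lemma}

\begin{proof}
Consider translators $M^n$, with profile functions $V^n$, that are $\kappa_n$-quadratic at times $\tau_{0,n}$, where $\kappa_n\to0$ and $\tau_{0,n}\to-\infty$. Let $p_n=(x_n,r_n,0,-t_n)\in M^n$ be points with $\tau\leq\tau_{0,n}$ and $\rho\to\infty$, so that $r_n=V^n(x_n,t_n)\to\infty$. It suffices to show that along a subsequence
\begin{equation}\label{eq_cyl_conv}
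r_n^{-1}V^n(x_n+r_n\xi,t_n+r_n^2\sigma)\to\sqrt{1-2\sigma}\qquad\textrm{in }C^\infty_{\mathrm{loc}}(\mathbb{R}\times(-\infty,0]).
\end{equation}
Let $H_n$ be the mean curvature at $p_n$. Shift $p_n$ to the origin and parabolically dilate the flow $M^n+\sigma e_4$ by $H_n$. These ancient flows are noncollapsed with a uniform constant \cite{Brendle,HK_inscribed} and satisfy $H(0,0)=1$. By the global convergence theorem \cite[Theorem 1.12]{HK}, a subsequence converges smoothly for times $\leq0$ to an ancient noncollapsed flow of convex domains.

At $p_n$ the outer unit normal satisfies $|\nu_4|=H_n$ by the translator equation, $0\leq\nu_2\leq r_nH_n$ since $\nu_2/r_n$ is a principal curvature, and $|\nu_1|=W\nu_2\leq\nu_2$. Hence $1\leq(1+2r_n^2)H_n^2$, and we may assume that $r_nH_n\to r\in(0,\infty]$. By Proposition \ref{prop_good} (ii) we have $V^n_x(\cdot,t_n)\to0$ uniformly on $\{V^n\geq r_n/2\}$. So the limit domain at time zero, and hence at all earlier times, contains $\mathbb{R}\times\Delta\times\{0\}$, where $\Delta$ is a disc of radius $r$, or a halfplane if $r=\infty$. By convexity, the limit flow is invariant in the $x_1$-direction.

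If $r=\infty$, it is also invariant in the $x_3$-direction, so it is the product of $\mathbb{R}^2$ with a noncompact nonflat convex ancient curve shortening flow. The only such flow is the grim reaper \cite{BLT}, which is collapsed. Thus $r<\infty$ and $H_n\to0$, so by the translator equation $\nu_4\equiv0$ in the limit. Being also rotationally symmetric, the limit is a round shrinking cylinder, and $r=1$. Since $M^n+\sigma e_4=\{|(x_2,x_3)|=V^n(x_1,\sigma-x_4)\}$, this proves \eqref{eq_cyl_conv}.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm_trans} (estimates for translators), part (i)}]
In terms of $V$, the translator equation \cite[Proposition 5.3]{CHH_translators} is
\begin{equation}
V_t=\frac{(1+V_t^2)V_{xx}+(1+V_x^2)V_{tt}-2V_xV_tV_{xt}}{1+V_x^2+V_t^2}-\frac1V=-\frac{1+R}{V}+N,
\end{equation}
where
\begin{equation}
N:=\frac{(1+V_x^2)V_{tt}-2V_xV_tV_{xt}+aV_x^2V_t^2V_{xx}}{1+V_x^2+V_t^2}.
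\end{equation}
The extra term $N$ in $V_t$ produces an extra term $-N_x$ in $W_t$. Inserting both in the first line of \eqref{eq_Rt}, we see that the equations from Proposition \ref{prop_evol} (evolution of $W$ and $R$) become
\begin{equation}\label{eq_evol_trans}
\cL W=(1-2R)W-V^2N_x,\qquad \cL R=2a(1-R^2)W^2+RVN-V^3(aN_x)_x.
\end{equation}
For $L$ large and $\tau\ll0$, in the region $\{\rho\geq L\}$ we have $V^2\geq e^{|\tau|}/|\tau|\geq s^{-2}$, and Lemma \ref{lem_cyl_trans} (cylindrical estimate for translators) gives
\begin{equation}\label{eq_N}
|\partial_x^i\partial_t^jN|\leq CV^{-3-i-2j}\qquad\textrm{for }i+j\leq2.
\end{equation}
The new terms in \eqref{eq_evol_trans} are therefore bounded by $CV^{-2}\leq Cs^2$, so \eqref{eq_weak} holds. The lemma and Proposition \ref{prop_good} (parabolic and tip region) also give \eqref{eq_small}. The proofs of Lemma \ref{lem_ineq} (differential inequalities) and Theorem \ref{thm_main} (two-sided Hessian estimate) used nothing but Proposition \ref{prop_good}, \eqref{eq_small} and \eqref{eq_weak}, and only at times $\tau\leq\tau_0$. They thus yield \eqref{eq_main}, and hence \eqref{eq_hess}, for $\tau\ll0$ in the uniform sense.
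\end{proof}

\begin{remark}[derivatives in the parabolic region]\label{rem_C2}
The $C^2$-form of the expansion in the parabolic region follows from the $C^0$-form. Indeed, $u:=|\tau|(v-\sqrt2)$ solves
\begin{equation}
u_\tau=au_{yy}-\frac y2u_y+\left(\frac{v+\sqrt2}{2v}-\frac1{|\tau|}\right)u+|\tau|e^{-\tau/2}N,
\end{equation}
with $N=0$ for ovals. On bounded $y$-intervals this equation is uniformly parabolic, and its coefficients and inhomogeneity are bounded in $C^1$. For ovals this holds by smooth convergence to the cylinder. For translators it holds by Lemma \ref{lem_cyl_trans} and \eqref{eq_N}, whose proofs use the asymptotics only in the tip region. Interior Schauder estimates now bound $u(\cdot,\tau)$ in $C^{2,1/2}_{\mathrm{loc}}$, and interpolation turns $C^0$-closeness into $C^2$-closeness.
\end{remark}

\bigskip

\section{Gradient estimate}

The following argument applies to ovals and translators alike, with the respective meaning of $\tau\ll0$. We keep the notation from Section \ref{sec_hess}, and consider for $y\geq0$ the function
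\begin{equation}
U:=vW=-\tfrac12(v^2)_y,\qquad\textrm{so that}\qquad g=\frac{2U}{sy}.
\end{equation}

\begin{proof}[{Proof of Theorem \ref{thm_grad} (gradient estimate) and of Theorem \ref{thm_trans}, part (ii)}]
Let $\eps\in(0,1/4]$, and let $C$ be the constant from \eqref{eq_main}. For $\tau\ll0$ that estimate gives
\begin{equation}\label{eq_Uy}
|U_y-s|\leq\eps s+CW^3.
\end{equation}
By Proposition \ref{prop_good} (parabolic and tip region) we can choose $L=L(\eps)$ such that $CW\leq\eps$ in $\{\rho\geq L\}$ for $\tau\ll0$. In this region the cubic term is dominated by a total derivative. Indeed, \eqref{eq_Uy} implies $U_y\geq-CW^3$, and therefore
\begin{equation}
(UW)_y=\left(\frac{U^2}{v}\right)_y=W^3+2WU_y\geq(1-2CW)W^3\geq\tfrac12W^3.
\end{equation}
Hence $|U_y-s|\leq\eps s+2C(UW)_y$. At each time the region is an interval starting at $y=0$, where $U$ vanishes. Integrating, we obtain
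\begin{equation}
|U-sy|\leq\eps sy+2CUW\leq\eps sy+2\eps U.
\end{equation}
For $y>0$ this says that $|g-2|\leq2\eps(1+g)$. In particular $g\leq5$, and so
\begin{equation}
|g-2|\leq12\eps\qquad\textrm{in }\{\rho\geq L\}\textrm{ for }\tau\ll0,
\end{equation}
where the case $y=0$ follows by continuity. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\bigskip

\begin{thebibliography}{CHH23b}

\bibitem[ADS19]{ADS1}
S.~Angenent, P.~Daskalopoulos, and N.~Sesum.
Unique asymptotics of ancient convex mean curvature flow solutions.
{\em J. Differential Geom.}, 111(3):381--455, 2019. arXiv:1503.01178.

\bibitem[ADS20]{ADS2}
S.~Angenent, P.~Daskalopoulos, and N.~Sesum.
Uniqueness of two-convex closed ancient solutions to the mean curvature flow.
{\em Ann. of Math. (2)}, 192(2):353--436, 2020. arXiv:1804.07230.

\bibitem[BC19]{BC}
S.~Brendle and K.~Choi.
Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb{R}^3$.
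{\em Invent. Math.}, 217(1):35--76, 2019.

\bibitem[BDS21]{BDS}
S.~Brendle, P.~Daskalopoulos, and N.~Sesum.
Uniqueness of compact ancient solutions to three-dimensional Ricci flow.
{\em Invent. Math.}, 226(2):579--651, 2021.

\bibitem[BLT20]{BLT}
T.~Bourni, M.~Langford, and G.~Tinaglia.
Convex ancient solutions to curve shortening flow.
{\em Calc. Var. Partial Differential Equations}, 59(4):Paper No. 133, 2020.

\bibitem[Bre15]{Brendle}
S.~Brendle.
A sharp bound for the inscribed radius under mean curvature flow.
{\em Invent. Math.}, 202(1):217--237, 2015.

\bibitem[CDD$^+$25]{CDDHS}
B.~Choi, P.~Daskalopoulos, W.~Du, R.~Haslhofer, and N.~Sesum.
Classification of bubble-sheet ovals in $\mathbb{R}^4$.
{\em Geom. Topol.}, 29(2):931--1016, 2025.

\bibitem[CH24]{CH}
K.~Choi and R.~Haslhofer.
Classification of ancient noncollapsed flows in $\mathbb{R}^4$.
arXiv:2412.10581, 2024.

\bibitem[CHH23a]{CHH_translators}
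K.~Choi, R.~Haslhofer, and O.~Hershkovits.
Classification of noncollapsed translators in $\mathbb{R}^4$.
{\em Camb. J. Math.}, 11(3):563--698, 2023. arXiv:2105.13819.

\bibitem[CHH23b]{CHH_profile}
K.~Choi, R.~Haslhofer, and O.~Hershkovits.
Enhanced profile estimates for ovals and translators.
arXiv:2305.19137, 2023.

\bibitem[CHH25]{CHH_gradient}
K.~Choi, R.~Haslhofer, and O.~Hershkovits.
A gradient estimate for the linearized translator equation.
arXiv:2509.07629, 2025.

\bibitem[CSS07]{CSS}
J.~Clutterbuck, O.~Schn\"urer, and F.~Schulze.
Stability of translating solutions to mean curvature flow.
{\em Calc. Var. Partial Differential Equations}, 29(3):281--293, 2007. arXiv:math/0509372.

\bibitem[HIMW19]{HIMW}
D.~Hoffman, T.~Ilmanen, F.~Martin, and B.~White.
Graphical translators for mean curvature flow.
{\em Calc. Var. Partial Differential Equations}, 58(4):Paper No. 117, 2019.

\bibitem[HK15]{HK_inscribed}
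R.~Haslhofer and B.~Kleiner.
On Brendle's estimate for the inscribed radius under mean curvature flow.
{\em Int. Math. Res. Not.}, (15):6558--6561, 2015.

\bibitem[HK17]{HK}
R.~Haslhofer and B.~Kleiner.
Mean curvature flow of mean convex hypersurfaces.
{\em Comm. Pure Appl. Math.}, 70(3):511--546, 2017.

\bibitem[Whi03]{White}
B.~White.
The nature of singularities in mean curvature flow of mean-convex sets.
{\em J. Amer. Math. Soc.}, 16(1):123--138, 2003.

\end{thebibliography}

\end{document}
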